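\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newcommand{\y}{\mathbf y}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bg}{\mathbf g}
\newcommand{\bff}{\mathbf f}
\newcommand{\eone}{\mathbf e_1}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\lap}{\mathcal L}
\newcommand{\bor}{\mathcal B}

\title{A short proof of generalized Borel summability for the
trans-series of nonlinear rank one systems of ODE's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of O.~Costin. The
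decaying trans-series of an analytic rank one system are Borel summable
on both sides of a simple Stokes line and, by balanced averaging, on the
line itself. Their sums are exactly the decaying solutions, and the free
constant changes by half a Stokes constant on reaching the line and again
on leaving it.

No convolution equation is solved on the Stokes line. One contraction sums
the whole trans-series off the line, and a uniqueness lemma gives the Stokes
transition. Inserting the transition into the Laplace inversion integral
then gives an explicit formula for the Borel transforms up to the line.
\end{abstract}

\section{Introduction and main results}

The subject of this paper is the system
\begin{equation}\label{ode}
\y'=\bff_0(x)-\hat\Lambda\y-\frac1x\hat B\y+\bg(x,\y),\qquad \y\in\CC^n,
\end{equation}
near $x=\infty$, in the normalization of Costin \cite{C95}. Thus $\bff_0$
and $\bg$ are analytic in $(1/x,\y)$ near the origin, with
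$\bff_0=O(x^{-2})$ and $\bg=O(|\y|^2+|x|^{-2}|\y|)$. The matrices
$\hat\Lambda=\operatorname{diag}(\lambda_j)$ and
$\hat B=\operatorname{diag}(\beta_j)$ satisfy
\[
\lambda_1=1,\qquad \lambda_j\notin[0,\infty)\quad(j\ge2),\qquad
\Re\beta>0,\quad\text{where }\beta:=\beta_1 .
\]
The further assumptions of \cite{C95}, that $\Re\beta\le1$ and that all the
$\arg\lambda_j$ are distinct, will not be needed. We use the maximum norm on
$\CC^n$, and write $(\y)_j$ for components and $\eone$ for the first unit
vector. A limit or an expansion holds \emph{in the right half plane} if it
holds uniformly in every sector $|\arg x|\le\theta<\pi/2$.

The formal solutions to be summed are the trans-series
\begin{equation}\label{trans}
\tilde\y=\sum_{k\ge0}C^ke^{-kx}\tilde\y_k,\qquad
\tilde\y_k=x^{-k\beta}\tilde\bu_k,
\end{equation}
where the $\tilde\bu_k$ are formal power series in $1/x$, with
$\tilde\bu_0=O(x^{-2})$ and $\tilde\bu_1=\eone+O(1/x)$. They are determined
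(Proposition~\ref{Pfix}) by the equations
\begin{equation}\label{hier}
\y_k'+\Big(\hat\Lambda-k+\frac1x\hat B\Big)\y_k
=\text{coefficient of $s^k$ in }\
\bff_0+\bg\Big(x,\sum_{m\ge0}s^m\y_m\Big).
\end{equation}

The Borel transform acts term by term, by $\bor x^{-r}=p^{r-1}/\Gamma(r)$,
and we put $\Y_k=\bor\tilde\y_k$. The Laplace transform in the direction
$\phi$ is $\lap_\phi\Y(x)=\int_0^{\infty e^{i\phi}}\Y(p)e^{-px}dp$. With
$\arg\lambda_j\in(0,2\pi)$ for $j\ge2$, let $\phi_+$ be the least of $\pi$
and the $\arg\lambda_j$, and let $\phi_-$ be the least of $\pi$ and the
$2\pi-\arg\lambda_j$. The two sectors adjacent to the Stokes line $\RR^+$ are
\[
W^+=\{0<\arg p<\phi_+\},\qquad W^-=\{-\phi_-<\arg p<0\}.
\]
Let $L^1_b$ be the space with norm
$\|\Y\|_b=\int_0^\infty|\Y(p)|e^{-bp}dp$. \emph{Its elements are extended by
zero to $p<0$.}

The first result supplies the continuations needed to define summation along
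$\RR^+$.

\begin{Proposition}\label{P1}
i) Near $p=0$, $\Y_0$ is analytic and $\Y_k=p^{k\beta-1}\mathbf A_k(p)$ for
$k\ge1$, with $\mathbf A_k$ analytic. Each $\Y_k$ continues analytically to
$W^\pm$, and from there across $\RR^+\setminus\NN$. Its boundary values
$\Y_k^\pm$ from $W^\pm$ lie in $L^1_b$, for some $b$ independent of $k$.

ii) For $m\ge0$, $\Y_k$ continues from $W^-$ through $(m,m+1)$ to the sector
$m+W^+$. Let $\Y_k^{-^m+}$ be equal to $\Y_k^-$ on $(0,m)$ and to the
boundary value of this continuation on $(m,\infty)$. There is a constant $S$
such that, on $\RR^+\setminus\NN$,
\begin{equation}\label{resur}
\Y_k^{-^m+}(p)=\sum_{j=0}^m\binom{k+j}{j}S^j\,\Y^+_{k+j}(p-j).
\end{equation}

iii) Near $p=1$, up to an analytic function, $\Y_0(p)$ equals
\begin{equation}\label{local}
\begin{cases}
\dfrac{iS}{2\sin\pi(1-\beta)}\,(1-p)^{\beta-1}\mathbf A_1(p-1)
 &(\beta\notin\NN),\\[3mm]
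\dfrac{S}{2\pi i}\,\ln(1-p)\,\Y_1(p-1)&(\beta\in\NN).
\end{cases}
\end{equation}
\end{Proposition}

Costin's \emph{balanced average} is the locally finite sum
\begin{equation}\label{ba}
\Y_k^{ba}=\Y_k^++\sum_{m\ge1}2^{-m}
\big(\Y_k^{-^m+}-\Y_k^{-^{m-1}+}\big).
\end{equation}
The Borel sums of $\tilde\y_k$ are $\y_k^\phi=\lap_\phi\Y_k$ for $\phi\ne0$,
and $\y_k^0=\lap_0\Y_k^{ba}$. Our purpose is to prove the main theorem of
\cite{C95} (Theorem~2 there).

\begin{Theorem}\label{T}
Let $\phi\in(-\phi_-,\phi_+)$.

i) The integrals $\y_k^\phi$ converge absolutely in a half plane
$\Re(xe^{i\phi})>\nu(\phi)$ independent of $k$. There is a $b$, independent
of $k$ and $\phi$, such that they continue analytically to
$\{\Re x>0,\ |x|>b\}$. They solve \eqref{hier}, and
$\y_k^\phi\sim\tilde\y_k$ in the right half plane. For every $C\in\CC$ the
series
\begin{equation}\label{sum}
\Psi^\phi(x,C)=\sum_{k\ge0}C^ke^{-kx}\y_k^\phi(x)
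\end{equation}
converges uniformly for $\Re x>0$ and $|x|$ large, and solves \eqref{ode}.

ii) Every solution of \eqref{ode} that tends to $0$ in the right half plane,
in particular every solution asymptotic to $\tilde\y_0$ there, equals
$\Psi^\phi(\cdot,C)$ for exactly one $C=C(\phi)$.

iii) For a given solution,
\[
C(\phi)=\begin{cases}
C(0_+)&(\phi>0),\\
C(0_+)-S/2&(\phi=0),\\
C(0_+)-S&(\phi<0).
\end{cases}
\]
\end{Theorem}

Three remarks relate this to the wording of \cite{C95}. The jump $S$ is
called $S_\beta$ there, and is fixed in \S2.7 of that paper by the case
$k=0$, $m=1$ of \eqref{resur}. The restriction $|\phi|<\pi$ is not stated
there, but it is necessary (Appendix~\ref{A1}). Finally, \eqref{ba} is the
average actually used in that paper's proof; the formula in its introduction
has to be read accordingly (Appendix~\ref{A2}).

\medskip\centerline{*}\medskip

Trans-series, resurgence and the averaging of analytic continuations are due
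to \'Ecalle \cite{E}. The proof in \cite{C95} takes place in the Borel plane.
It analyzes the convolution equation near $p=1$, classifies its locally
integrable solutions on $\RR^+$, estimates the $\Y_k$ by induction on $k$,
and proves that averaging commutes with convolution. The extension to several
exponentials \cite{C98,C08} works in an algebra of distributions on the
Stokes line. Sauzin \cite{S} and Kamimoto \cite{K} obtain continuation along
much more general paths by estimating iterated convolutions. None of these
steps is used below. We do not reprove the results of \cite{C95} that
Theorem~\ref{T} does not need, such as the classification just mentioned.

Several of our ingredients are known. The weighted $L^1$ norm, and the
expansion of the transition formula in powers of $C$, are from \cite{C95}.
Summing all powers of a parameter by one contraction, in an algebra of power
series over a convolution algebra, follows Bonckaert and De Maesschalck
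\cite{BD}; see also \cite{DK}. Lemma~\ref{Luniq} is a stable manifold
argument, with one path of integration for each component as in \cite{W}.
For $n=1$ the transition is the translation part of the Martinet--Ramis
invariant \cite{MR}. The closest work in spirit is that of Braaksma and Kuik
\cite{BK}, to whom we attribute the idea of deriving resurgence relations
from the Stokes transition. The half-line integrals of \S\ref{Sline} are
majors in the sense of \cite{E}.

The main simplification is formula \eqref{key}. It yields at once the
existence of the boundary values, their integrability, and their exponential
bound uniformly in $k$. Otherwise we use only textbook complex analysis, the
contraction principle, Watson's lemma and Laplace inversion.

\section{Proofs}

\subsection{Outline of the proofs of the main results}

In \S\ref{Soff} we sum the trans-series in $W^+$ and $W^-$ and obtain two
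families of solutions $\Psi^\pm(x,C)$. In \S\ref{Sdec} we show that each
family contains all decaying solutions, which forces
$\Psi^-(x,C)=\Psi^+(x,C+S)$. In \S\ref{Sline} this identity gives the
boundary values $\Y_k^\pm$. What remains, in \S\ref{Savg}, is the binomial
theorem.

The letter $K$ denotes constants independent of $k$, and
$\partial=\partial/\partial x$.

\subsection{Summation away from Stokes rays}\label{Soff}

For small $\epsilon>0$ consider the star-shaped domain
\[
\Omega=\{|p|<\epsilon\}\cup\{\epsilon<\arg p<\phi_+-\epsilon\}
\cup\{\epsilon-\phi_-<\arg p<-\epsilon\}.
\]
The numbers $\lambda_j-k$ with $k\ge0$ and $(j,k)\ne(1,1)$ are nonzero. They
lie outside $W^+\cup W^-$, because subtracting $k$ from a nonreal number
turns it towards the negative axis. Hence, for some $c>0$,
\begin{equation}\label{gap}
|\lambda_j-k-p|\ge|\lambda_j-k|\sin\epsilon\ge c(k+1)
\qquad\big(p\in\Omega,\ (j,k)\ne(1,1)\big).
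\end{equation}
For $\nu\ge1$ let $\mathcal A$ be the set of formal series
$h=\sum_{m\ge0}h_mx^{-m}$ such that $\hat h:=\bor(h-h_0)$ converges near $0$,
continues analytically to $\Omega$, and
\[
\|h\|:=|h_0|+\sup_\phi\int_{\Omega\cap e^{i\phi}\RR^+}
|\hat h(p)|e^{-\nu|p|}\,|dp|<\infty .
\]

\begin{Lemma}\label{Lalg}
$\mathcal A$ is a Banach algebra in which the coefficients $h_m$ are
continuous, and $\hat h$ is exponentially bounded on closed subsectors of
$\Omega$. Moreover $\|x^{-1}\|\le1/\nu$ and, for $(j,k)\ne(1,1)$,
\begin{equation}\label{inv}
\|(\partial+\lambda_j-k)^{-1}h\|\le\frac{\|h\|}{c(k+1)},\qquad
\|\partial^{-1}(x^{-2}h)\|\le\frac{\|h\|}{\nu},
\end{equation}
where $\partial^{-1}$ is the formal primitive without constant term.
\end{Lemma}

\begin{proof}
We have $\widehat{fh}=f_0\hat h+h_0\hat f+\hat f*\hat h$, so Fubini's theorem
on each ray gives $\|fh\|\le\|f\|\|h\|$. Integration over $\phi$ bounds the
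area integral of $|\hat h|e^{-\nu|p|}/|p|$ over $\Omega$ by $2\pi\|h\|$. The
mean value inequality then gives the exponential bound, and shows that norm
convergence implies locally uniform convergence of $\hat h$. Continuity of
the coefficients follows, and so does completeness, by Fatou's lemma.

The Borel transform of $x^{-1}$ is $1$. The operator $(\partial+\mu)^{-1}$
divides $h_0$ by $\mu$ and $\hat h$ by $\mu-p$, so \eqref{gap} gives the
first bound in \eqref{inv}. The Borel transform of $\partial^{-1}(x^{-2}h)$
is $-h_0-\int_0^p(1-s/p)\hat h(s)\,ds$. Since $0\le1-s/p\le1$, this gives the
second.
\end{proof}

Put $\xi=Ce^{-x}x^{-\beta}$ and $\bu(x,\xi)=\sum_k\xi^k\bu_k(x)$. The
equations \eqref{hier} for $\y_k=x^{-k\beta}\bu_k$ together say that
\begin{equation}\label{pde}
\partial\bu-\Big(1+\frac\beta x\Big)\xi\,\partial_\xi\bu
+\Big(\hat\Lambda+\frac1x\hat B\Big)\bu=\bff_0+\bg(x,\bu).
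\end{equation}

\begin{Proposition}\label{Pfix}
Equation \eqref{pde} has a unique formal solution with
$\tilde\bu_0=O(x^{-2})$ and $\tilde\bu_1=\eone+O(1/x)$. For every small
$\epsilon$ there are $K$ and $\nu$ such that $\|x^2\tilde\bu_0\|\le K$ and
$\|\tilde\bu_k\|\le K\nu^{k-1}$ for $k\ge1$.
\end{Proposition}

\begin{proof}
Write $\bu=x^{-2}\bv+\xi\bw$, with $\bv=x^2\bu_0$ and
$\bw=\sum_{k\ge1}\xi^{k-1}\bu_k$. By the hypothesis on $\bg$ and Taylor's
formula in $\xi$,
\[
\bg(x,x^{-2}\bv+\xi\bw)=x^{-4}\bg_0(x^{-1},\bv)
+x^{-2}\xi\,\bg_1(x^{-1},\bv)\bw+\xi^2\bg_2(x^{-1},\xi,\bv,\bw),
\]
where $\bg_1$ is a matrix. The $\bg_i$ are power series in $(1/x,\xi)$ with
coefficients polynomial in $(\bv,\bw)$. On any given polydisc in $(\bv,\bw)$
their Taylor series converge absolutely once $1/x$ and $\xi$ are small.

Let $[\,\cdot\,]_{k,j}$ be the $j$-th component of the coefficient of
$\xi^k$. Then \eqref{pde}, with the normalization, is equivalent to
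\begin{align*}
\bv&=(\partial+\hat\Lambda)^{-1}
 \big\{x^2\bff_0+x^{-1}(2-\hat B)\bv+x^{-2}\bg_0\big\},\\
(\bu_1)_1&=1+\partial^{-1}\big\{x^{-2}(\bg_1\bu_1)_1\big\},\\
(\bu_k)_j&=(\partial+\lambda_j-k)^{-1}
 \big\{x^{-1}(k\beta-\beta_j)(\bu_k)_j
 +[x^{-2}\bg_1\bw+\xi\bg_2]_{k-1,j}\big\},
\end{align*}
the last line for $k\ge1$ and $(j,k)\ne(1,1)$. This system has the form
$z=z_0+T(z)$, where $z=(\bv,\bw)$ and
$z_0=((\partial+\hat\Lambda)^{-1}x^2\bff_0,\ \eone)$. The total order of
$T(z)-T(z')$ in $(1/x,\xi)$ exceeds that of $z-z'$, so there is exactly one
formal solution.

Let $\mathcal E$ be the Banach algebra of series $\sum_kh^{(k)}\xi^k$, with
$h^{(k)}\in\mathcal A$ and norm $\sum_k\nu^{-k}\|h^{(k)}\|$. In it both
$x^{-1}$ and $\xi$ have norm at most $1/\nu$. We solve the system in
$\mathcal A^n\times\mathcal E^n$.

Since $x^2\bff_0$ is a convergent series, there is a $K$ with
$\|z_0\|\le K/2$ for all large $\nu$. On the ball $\|z\|\le K$, the maps
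$\bg_0$, $\bg_1\bw$ and $\bg_2$ are bounded and Lipschitz, uniformly for
large $\nu$, by absolute convergence of their Taylor series on the polydisc
of radius $2K$. By \eqref{inv}, every term of $T$ carries a factor
$O(1/\nu)$; the coefficient $k\beta-\beta_j$ is absorbed by $1/(k+1)$. So $T$
and its Lipschitz constant are $O(1/\nu)$ on the ball, and $z_0+T$ is a
contraction of the ball for large $\nu$. Its fixed point is the formal
solution.
\end{proof}

Let the ray $\arg p=\phi$ lie in $\Omega$, and let $\Re(xe^{i\phi})>\nu$.
Then $h\mapsto h_0+\lap_\phi\hat h(x)$ is a multiplicative functional of norm
one on $\mathcal A$, and it commutes with $\partial$. It therefore turns the
$\tilde\bu_k$ into functions $\bu_k^\pm$, where $\pm$ is the sign of $\phi$,
such that $\bu^\pm=\sum_k\xi^k\bu_k^\pm$ solves \eqref{pde} for
$|\xi|<1/\nu$. By Cauchy's theorem these functions depend on $\phi$ only
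through its sign. As $\phi$ and $\epsilon$ vary, they are defined for large
$x$ in every closed subsector of
\[
\Sigma^+=\{-\tfrac\pi2-\phi_+<\arg x<\tfrac\pi2\},\quad\text{respectively}
\quad\Sigma^-=\{-\tfrac\pi2<\arg x<\tfrac\pi2+\phi_-\}.
\]
In such a subsector, by Proposition~\ref{Pfix} and Watson's lemma,
\begin{equation}\label{ubound}
|\bu_0^\pm|\le K|x|^{-2},\qquad|\bu_k^\pm|\le K\nu^{k-1}\quad(k\ge1),\qquad
\bu_k^\pm\sim\tilde\bu_k .
\end{equation}

For $k\ge1$, let $\mathbf c_k$ be the constant term of $\tilde\bu_k$. Then
\[
\Y_k(p)=\frac{p^{k\beta-1}}{\Gamma(k\beta)}
\Big(\mathbf c_k+p\int_0^1t^{k\beta-1}\hat\bu_k\big((1-t)p\big)\,dt\Big).
\]
This gives the form of $\Y_k$ at $0$ and its continuation to $W^\pm$. By the
convolution theorem, $\lap_\phi\Y_k$ converges absolutely for
$\Re(xe^{i\phi})>\nu$ and equals $\y_k^\pm:=x^{-k\beta}\bu_k^\pm$. For $k=0$
these facts are immediate. Thus the series \eqref{sum} for $\phi\ne0$ is
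\[
\Psi^\pm(x,C)=\bu^\pm(x,Ce^{-x}x^{-\beta}),
\]
and it solves \eqref{ode} where $Ce^{-x}x^{-\beta}$ is small.

Fix $\sigma$ with $0<\sigma<\min(1,\Re\beta)$. By \eqref{ubound}, for every
$\delta>0$ and every closed subsector of $\Sigma^\pm$ there is a radius,
independent of $k$, beyond which
\begin{equation}\label{ybound}
|\y_k^\pm(x)|\le\delta^k|x|^{-\sigma}\qquad(k\ge0).
\end{equation}

\subsection{Decaying solutions and the Stokes transition}\label{Sdec}

Since $\lambda_j\notin[0,\infty)$, for each $j\ge2$ there is a unit vector
$\omega_j$ with $\Re\omega_j>0$ and $\Re(\lambda_j\omega_j)<0$. Fix a sector
$V=\{|\arg x|\le\theta\}\cup\{0\}$, with $\theta<\pi/2$, that contains all
the $\omega_j$.

\begin{Lemma}\label{Luniq}
There is an $\eta>0$ with the following property for all large $a>0$. If
$\y$ and $\bz$ solve \eqref{ode} on $a+V$, are bounded there by $\eta$, and
have the same first component at $x=a$, then $\y=\bz$.
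\end{Lemma}

\begin{proof}
The difference $\mathbf d=\y-\bz$ satisfies
$\mathbf d'+\hat\Lambda\mathbf d=\mathbf r$, with
$|\mathbf r|\le K(\eta+1/a)|\mathbf d|$. Since $d_1(a)=0$ and $\mathbf d$ is
bounded,
\[
d_1(x)=\int_a^xe^{t-x}r_1(t)\,dt,\qquad
d_j(x)=-\int_x^{x+\omega_j\infty}e^{\lambda_j(t-x)}r_j(t)\,dt\quad(j\ge2).
\]
These straight paths stay in $a+V$. Along them the kernels decay
exponentially in $|t-x|$, at a rate independent of $x$ and $a$. Hence
$\sup|\mathbf d|\le K(\eta+1/a)\sup|\mathbf d|$, and $\mathbf d=0$ if
$\eta+1/a$ is small.
\end{proof}

\begin{Proposition}\label{Pall}
Let $\y$ be a solution of \eqref{ode} that tends to $0$ as $x\to\infty$ in
$V$. For each sign there is a unique $C$ with $\y=\Psi^\pm(\cdot,C)$, and
\begin{equation}\label{limit}
C\eone=\lim_{x\to+\infty}e^xx^\beta(\y-\y_0^\pm).
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{ubound}, for large $x\in V$ and small $\xi$,
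\begin{equation}\label{linear}
\bu^\pm(x,\xi)=\bu_0^\pm(x)+\xi\big(\eone+O(1/x)+O(\xi)\big).
\end{equation}
Choose $\rho\le\eta/2$ small, and then $a$ large, so that $|\y|<\rho/2$ and
$|\bu^\pm(x,\xi)-\xi\eone|<\rho/2$ for $x\in a+V$ and $|\xi|\le\rho$. By
Rouch\'e's theorem there is a $\xi_a$, with $|\xi_a|<\rho$, such that
$\bu^\pm(a,\xi_a)$ and $\y(a)$ have the same first component. Define $C$ by
$Ce^{-a}a^{-\beta}=\xi_a$.

We may assume $a\cos\theta>|\beta|$. Then $|e^{-x}x^{-\beta}|$ decreases
along every ray from $a$ in $a+V$, so $\Psi^\pm(\cdot,C)$ is a solution on
$a+V$ bounded by $2\rho\le\eta$. By Lemma~\ref{Luniq} it equals $\y$. Finally
\eqref{linear} gives \eqref{limit}, and with it the uniqueness of $C$.
\end{proof}

Applied to $\y_0^-$, the proposition shows that
$e^xx^\beta(\y_0^--\y_0^+)$ has a limit $S\eone$. This defines $S$. Applied
to $\Psi^-(\cdot,C)$, it now gives
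\begin{equation}\label{stokes}
\Psi^-(x,C)=\Psi^+(x,C+S).
\end{equation}
For $|C|\le1$ and $x$ large in $V$, both sides are analytic in $(x,C)$.
Compare powers of $C$, and do the same in $\Psi^+(x,C)=\Psi^-(x,C-S)$:
\begin{equation}\label{coef}
\y_k^\pm=\sum_{j\ge0}\binom{k+j}{j}(\mp S)^je^{-jx}\,\y^\mp_{k+j}.
\end{equation}
Sums of this kind will be estimated by
\begin{equation}\label{binom}
\sum_{j\ge0}\binom{k+j}{j}|s|^j\delta^{k+j}
=\frac{\delta^k}{(1-|s|\delta)^{k+1}}\le2(2\delta)^k
\qquad(|s|\delta\le\tfrac12).
\end{equation}

The quadrant $0\le\arg x\le\pi/2$ is a closed subsector of $\Sigma^-$, and
$|e^{-x}|\le1$ in it. So \eqref{coef} continues $\y_k^+$ to large $x$ in this
quadrant. In the same way it continues $\y_k^-$ to the lower quadrant. By
\eqref{ybound} and \eqref{binom}, for every $\delta>0$ there is an
$R(\delta)$ such that
\begin{equation}\label{half}
|\y_k^\pm(x)|\le2\delta^k|x|^{-\sigma}\qquad
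(k\ge0,\ \Re x\ge0,\ |x|\ge R(\delta)).
\end{equation}

\subsection{The Borel transforms on the Stokes line}\label{Sline}

\begin{Proposition}\label{Pline}
Fix $\delta>0$ with $|S|\delta\le1/4$. Each $\Y_k$ continues from $W^\pm$
across $\RR^+\setminus\NN$, and is $O(|p-1|^{\sigma-1})$ as $p\to1$ in
$W^\pm$. For some $b$ and all $k$,
\[
\|\Y_k^\pm\|_b\le K(2\delta)^k,\qquad\lap_0\Y_k^\pm=\y_k^\pm .
\]
\end{Proposition}

\begin{proof}
We treat $W^+$; the other case is its mirror image. Fix $\alpha>0$ with
$3\alpha<\min(\phi_+,\phi_-,\pi/2)$. Take $a\ge R(\delta)$ so large that
\eqref{ybound} holds for $\y_k^-$ when $0\le\arg(x-a)\le\frac\pi2+2\alpha$,
and for $\y_k^+$ when $-\frac\pi2-2\alpha\le\arg(x-a)\le0$. Define
\[
\mathbf P_k(p)=\frac1{2\pi i}\int_a^{a+i\infty}e^{px}\y_k^-(x)\,dx,\qquad
\mathbf Q_k(p)=\frac1{2\pi i}\int_{a+\infty e^{-i(\pi/2+2\alpha)}}^{a}
e^{px}\y_k^+(x)\,dx,
\]
for $\Im p>0$ and for $|\arg p|\le\alpha$ respectively.

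Turning the ray of $\mathbf P_k$ to the direction $\frac\pi2+2\alpha$ if
$\arg p\le\frac\pi2$, and to $\frac\pi2-2\alpha$ otherwise, continues
$\mathbf P_k$ analytically to $-\alpha\le\arg p\le\pi+\alpha$. On these two
rays and on the ray of $\mathbf Q_k$, with $t=|x-a|$, we have
$|x|\ge t\cos2\alpha$ and $|e^{px}|\le e^{a\Re p-t|p|\sin\alpha}$. Since
$\int_0^\infty e^{-t|p|\sin\alpha}t^{-\sigma}dt$ is a constant times
$|p|^{\sigma-1}$,
\begin{equation}\label{PQ}
|\mathbf P_k(p)|,\ |\mathbf Q_k(p)|\le K\delta^ke^{a\Re p}|p|^{\sigma-1}
\end{equation}
in the respective sectors.

Let $\arg p=\psi\in(0,\alpha]$. By Laplace inversion, $\Y_k(p)$ is the
principal value of $\frac1{2\pi i}\int e^{px}\y_k^+(x)\,dx$ along a line
$\Re(xe^{i\psi})=\text{const}$, the constant being large. This line lies in
the region $-\frac\pi2-2\alpha\le\arg(x-a)\le\frac\pi2$. There $\y_k^+$ is
analytic and tends uniformly to $0$, by \eqref{ybound} and \eqref{half}.
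Jordan's lemma lets us move the line to the boundary of that region, which
consists of the ray of $\mathbf Q_k$ and the vertical ray from $a$. On the
vertical ray we insert \eqref{coef} and integrate term by term, as we may
because $\Im p>0$. The result is
\begin{equation}\label{key}
\boxed{\ \Y_k(p)=\mathbf Q_k(p)+\sum_{j\ge0}\binom{k+j}{j}(-S)^j\,
\mathbf P_{k+j}(p-j)\ }
\end{equation}
for $0<\arg p\le\alpha$.

By \eqref{PQ} and \eqref{binom}, the right side converges uniformly in a
complex neighborhood of each point of $\RR^+\setminus\NN$. This gives the
continuation, and \eqref{PQ} also gives the bound near $p=1$. Moreover,
$|te^{i\psi}-j|\ge|t-j|$, so for $t>0$ and $0\le\psi\le\alpha$,
\begin{equation}\label{major}
|\Y_k(te^{i\psi})|\le Ke^{at}\sum_{j\ge0}\binom{k+j}{j}
|S|^j\delta^{k+j}\,|t-j|^{\sigma-1}.
\end{equation}
Now $\int_0^\infty e^{-t}|t-j|^{\sigma-1}dt\le1+2/\sigma$ for every $j$. With
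$b=a+1$, \eqref{binom} gives $\|\Y_k^+\|_b\le K(2\delta)^k$.

By \eqref{major}, for $0<\psi\le\alpha$ the integral $\lap_\psi\Y_k$ is
analytic in $\Re(xe^{i\psi})>b$, and so equals $\y_k^+$ there. For real
$x>b/\cos\alpha$ we let $\psi\downarrow0$. Dominated convergence, again by
\eqref{major}, gives $\lap_0\Y_k^+=\y_k^+$.
\end{proof}

\subsection{Analytic structure and averaging}\label{Savg}

For $|s|\le|S|$, Proposition~\ref{Pline} and \eqref{binom} show that the
series
\begin{equation}\label{Z}
\mathbf Z_{k,s}(p)=\sum_{j\ge0}\binom{k+j}{j}s^j\,\Y^+_{k+j}(p-j)
\end{equation}
converges in $L^1_b$, and that
\begin{equation}\label{LZ}
\lap_0\mathbf Z_{k,s}=\sum_{j\ge0}\binom{k+j}{j}s^je^{-jx}\,\y^+_{k+j}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P1}]
Part i) was proved in \S\ref{Soff} and Proposition~\ref{Pline}.

ii) By \eqref{coef} and \eqref{LZ}, $\mathbf Z_{k,S}$ and $\Y_k^-$ have the
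same Laplace transform. They therefore agree almost everywhere, and by
continuity on all of $\RR^+\setminus\NN$. For $p<m+1$ only the terms with
$j\le m$ in \eqref{Z} are nonzero. On $(m,m+1)$ their sum is the boundary
value of a function analytic in $m+W^+$, because $m+W^+\subset j+W^+$ for
$j\le m$. This function is the required continuation, and \eqref{resur}
follows.

iii) By ii), $\Y_0^--\Y_0^+$ vanishes on $(0,1)$ and equals
$S(p-1)^{\beta-1}\mathbf A_1(p-1)$ just to the right of $1$. The function
\eqref{local} has the same jump. The difference of $\Y_0$ and \eqref{local}
is therefore single-valued and analytic in a punctured neighborhood of $1$.
It is $O(|p-1|^{\sigma-1})$, so the singularity is removable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
By \eqref{resur}, the $m$-th difference in \eqref{ba} is
$\binom{k+m}{m}S^m\Y^+_{k+m}(p-m)$. Hence
$\Y_k^{ba}=\mathbf Z_{k,S/2}\in L^1_b$, and
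\begin{equation}\label{y0}
\y_k^0=\sum_{j\ge0}\binom{k+j}{j}(S/2)^je^{-jx}\,\y^+_{k+j}.
\end{equation}
By \eqref{half} and \eqref{y0}, the three sums $\y_k^+,\y_k^0,\y_k^-$ are
analytic in $\{\Re x>0,\ |x|>b\}$. The difference $\y_k^0-\y_k^+$ is
exponentially small in the right half plane, so by \eqref{ubound} all three
are asymptotic to $\tilde\y_k$ there.

Given $C$, apply \eqref{half} with a new $\delta$ such that
$(|C|+|S|)\delta\le1/2$. The three series \eqref{sum} then converge
absolutely and uniformly for $\Re x>0$, $|x|\ge R(\delta)$, and their sums
are $O(|x|^{-\sigma})$. Substituting \eqref{y0} and using the binomial
theorem, we get
\begin{equation}\label{final}
\Psi^0(x,C)=\sum_{l\ge0}(C+S/2)^le^{-lx}\y_l^+=\Psi^+(x,C+S/2).
\end{equation}
By \S\ref{Soff} and \eqref{final}, all three sums solve \eqref{ode} for large
$x$ in $V$. By analytic continuation they do so for all large $x$ with
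$\Re x>0$. Taking Taylor coefficients in $C$ gives \eqref{hier}, after
increasing $b$, if necessary, so that $(x,\y_0^\phi)$ stays in the domain of
$\bg$. This proves i).

Part ii) is Proposition~\ref{Pall}, combined with \eqref{final} when
$\phi=0$. Part iii) follows from \eqref{stokes} and \eqref{final}.
\end{proof}

\appendix
\section{Appendix}

\subsection{The direction $\phi=\pi$}\label{A1}

For the scalar equation $y'=-y-y/x+y^2$ we have $\tilde y_0=0$ and
$\tilde y_1=1/x$, while $\tilde y_2$ solves $y_2'-y_2+y_2/x=x^{-2}$. Thus
$-(1+p)Y_2+\int_0^pY_2=p$, which gives $Y_2=-\ln(1+p)$. The Laplace
transforms of $Y_2$ on the two sides of the negative axis differ by
$\pm2\pi ie^x/x$, which is large in the right half plane. So $\phi=\pi$ is a
Stokes direction for the higher series even when no eigenvalue is negative,
and Theorem~\ref{T} does not extend across it.

\subsection{The formula for the balanced average}\label{A2}

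In the introduction of \cite{C95}, the $m$-th difference in \eqref{ba} is
written $\Y^--\Y^{-^{m-1}+}$. This agrees with ours on $(0,m+1)$. Beyond
$m+1$ it has to be continued through the upper half plane. That reading gives
$\Y_0^{ba}=\mathbf Z_{0,S/2}$, which is the function used in \S2.7 of
\cite{C95}.

If $\Y^-$ were instead taken to be the lower boundary value on all of
$\RR^+$, then by \eqref{resur} the weight of $S^j\Y_j^+(p-j)$ in the average
of $\Y_0$ would be $1-2^{-j}$ in place of $2^{-j}$, for $j\ge1$. By
Proposition~\ref{Pall}, its Laplace transform could solve \eqref{ode} only by
being equal to $\Psi^+(x,S/2)$. Comparing the terms in $e^{-2x}$ shows that
this is impossible unless $S^2\tilde\y_2=0$.

\end{document}
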